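\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}

\title{Sharp thresholds for extremal graphs\\ with local covering conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A graph is $H$-covered if each of its vertices lies in a copy of $H$. Chakraborti and Loh described the $H$-covered graphs of given order with the fewest edges when $H$ is an $n$-vertex regular graph of degree at least $\frac{n-1}{2}$, and when $H=G_{n,p}$ with $p$ constant. They asked about sparser random regular graphs and about $p\to0$. We show that in both random models their descriptions persist down to density $\exp(-c(\log n)^{2/3})$ for every $c<c_*\approx1.731$, and that $c_*$ is best possible. At much lower densities the descriptions fail outside a sequence of narrow windows; in particular, they fail for random regular graphs of fixed degree. We also extend the first description to every regular graph with spectral gap at least $n/3$, where the constant $1/3$ is best possible.
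\end{abstract}

\section{Introduction}
\subsection{Problem and motivation}

How sparse can a graph be if every vertex must see a prescribed structure? Fix a graph $H$ on $n$ vertices, and call $G$ \textbf{$\boldsymbol H$-covered} if each vertex of $G$ belongs to a copy of $H$. Let $\cov(N,H)$ be the least number of edges in an $H$-covered graph of order $N$, and call the graphs attaining it \emph{extremal}.

Chakraborti and Loh \cite{CL} expressed $\cov(N,H)$ as an integer program and found the extremal graphs in two cases: regular $H$ of degree at least $\frac{n-1}2$, and $H=G_{n,p}$ with constant $p$. The typical answer consists of disjoint copies of $H$, two of which overlap to absorb the remainder of $N$ modulo $n$. They asked whether the same answer holds for the random regular graph $G_{n,d}$ with $d<\frac{n-1}2$, and what happens in $G_{n,p}$ when $p$ depends on $n$, remarking that their proof allows $p\to0$ in some unspecified range.

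Later work has treated variants of the problem. Wang, Hou, Liu and Ma \cite{WHLM} maximized the number of independent sets of given size in $K_n$-covered graphs, and Chakraborti, Madani, Maheshwari and Miraftab \cite{CMMM} imposed the covering condition on edges. We know of no progress on the two questions above, which are the subject of this paper.

\subsection{Main results}

We use the terminology of \cite{CL}. Let $e(k)$ be the largest number of edges spanned by $k$ vertices of $H$, and let $a(k)=e(H)-e(n-k)$ be the least number of edges meeting a set of $k$ vertices.

\begin{definition}
For $0\le r<n$, let $\mathcal L_{n+r}$ consist of the graphs formed by two copies of $H$ whose intersection has $n-r$ vertices and $e(n-r)$ edges. We call $H$ \textbf{ideal in remainder class $\boldsymbol r$} if, for every $q\ge1$, the extremal graphs of order $qn+r$ are exactly the disjoint unions of $q-1$ copies of $H$ and a member of $\mathcal L_{n+r}$. If this holds for all $r$, then $H$ is \textbf{ideal}.
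\end{definition}

Thus \cite[Theorem 1.2]{CL} says that $d$-regular graphs with $d\ge\frac{n-1}2$ are ideal. For a density $p$, which means $d/n$ in the regular case, we write
\[
L=\log n,\qquad \lambda=\log(1/p),\qquad \rho=L/\lambda .
\]
Let $g(x)=x\log\frac x2+\frac{x(x-2)}2\log\frac{x}{x-2}$ for $x>2$ and $g(x)=0$ for $0\le x\le2$. Put
\[
\kappa=\min_{x\ge2}\big(g(2x)-2g(x)\big)\approx5.19,\qquad c_*=\kappa^{1/3}\approx1.731 .
\]

\begin{theorem}\label{threshold}
Let $c>0$ be a constant and $p=d/n$.
\begin{enumerate}
\item[(i)] If $c<c_*$ and $p\ge\exp(-cL^{2/3})$, then with high probability $G_{n,d}$ is ideal.
\item[(ii)] If $c>c_*$, $p=\exp(-(c+o(1))L^{2/3})$, and the fractional part of $\rho$ tends to an irrational number, then with high probability $G_{n,d}$ is not ideal.
\end{enumerate}
\end{theorem}

The condition on $\rho$ can always be met by multiplying $\lambda$ by $1+o(1)$, so $c_*$ cannot be increased. Below the threshold, the answer is not monotone in $d$. For integers $j\ge2$, define
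\[
p_j=\frac{2j}{\ee}\,(\ee n)^{-1/j}\Big(\frac{j^2}{L}\Big)^{1-1/j}.
\]

\begin{theorem}\label{windows}
There are absolute constants $C,C_0$ with the following property. Let $d\ge3$, $p=d/n$ and $\lambda/L^{2/3}\to\infty$. Let $j$ be an integer nearest to $\rho$ among those that are at least $2$.
\begin{enumerate}
\item[(i)] If $p/p_j\notin[1/C,C]$, then with high probability $G_{n,d}$ is not ideal. In particular, this is so whenever $3\le d=o(\sqrt{n/\log n})$.
\item[(ii)] Suppose that $\rho\ge C_0\log L$ and $p/p_j\to\tau\in(0,\infty)$. With high probability $G_{n,d}$ is ideal if $1/\ee<\tau<\log4$, and is not ideal if $\tau<1/\ee$ or $\tau>\log 4$.
\end{enumerate}
\end{theorem}

We also have a deterministic result below degree $\frac{n-1}2$.

\begin{theorem}\label{spectral}
Let $H$ be a connected, non-complete $d$-regular graph on $n$ vertices with second largest adjacency eigenvalue $\mu$.
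\begin{enumerate}
\item[(i)] If $d-\mu\ge n/3$, then $H$ is ideal. The constant $1/3$ cannot be lowered.
\item[(ii)] $H$ is ideal in every remainder class $r$ with $\min(r,n-r)\ge2+\frac{3\mu n}{2d}$.
\end{enumerate}
\end{theorem}

In $G_{n,p}$, a small remainder is better absorbed by duplicating a vertex of minimum degree.

\begin{definition}
For $n\le b<2n$, let $\mathcal M_b$ consist of the graphs on $[b]$ in which $[n-1]\cup\{i\}$ induces $H$ for each $n\le i\le b$, and which have as few edges as possible, namely $e(H)+(b-n)\delta(H)$. We call $H$ \textbf{elementary in remainder class $\boldsymbol r$} if, for every $q\ge1$, the extremal graphs of order $qn+r$ are exactly the disjoint unions of $q$ such graphs with total order $qn+r$.
\end{definition}

Call $p=p(n)$ \emph{good} if it satisfies one of the conditions under which Theorem \ref{threshold} or \ref{windows} asserts that $G_{n,d}$ is ideal. Call it \emph{bad} if it satisfies one under which they assert the opposite. The next theorem contains \cite[Theorem 1.3]{CL}, which is the case of constant $p$ with the estimate $\gamma=\Theta(\sqrt{n\log n})$.

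\begin{theorem}\label{binomial}
Suppose that $np/\log n\to\infty$ and $p$ is bounded away from $1$. With high probability there are integers $\gamma$ and $\beta\in\{\gamma+1,\gamma+2\}$, with
\[
\gamma=(2+o(1))\Big(\sqrt{2\log n}-\sqrt{\log(np)}\Big)\sqrt{n(1-p)/p},
\]
such that $G_{n,p}$ is elementary in all classes $r\le\gamma$ and ideal in all classes $\beta\le r\le n-C'L/p$, where $C'$ is an absolute constant. If $p$ is good, then with high probability it is also ideal in every class $r>n-C'L/p$. If $p$ is bad, then with high probability it fails to be ideal in one of these classes.
\end{theorem}

For a long way below the threshold, only the list of extremal graphs changes, and the formula for their size survives.

\begin{corollary}\label{value}
Let $\rho\ge C_0\log L$, and let $H$ be $G_{n,d}$, or $G_{n,p}$ with $p$ bounded away from $1$. With high probability, $\cov(qn+r,H)=q\,e(H)+\min\{r\delta(H),a(r)\}$ for all $q\ge1$ and $0\le r<n$.
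\end{corollary}

As in \cite{CL}, the central issue is whether $e(k+l)>e(k)+e(l)$. Near the threshold, the decisive sets have order $\rho$ vertices. For these, $e(k)$ is essentially the integer part of $k\rho+(\rho^2/\lambda)g(k/\rho)$. The threshold is where the superadditivity of this expression becomes too weak to survive rounding.

Logarithms are natural, $e(A)$ is the number of edges spanned by a set $A$, and w.h.p.\ means with probability tending to $1$ as $n\to\infty$. Section \ref{sec:ip} reduces the problem to properties of $e(k)$, and Section \ref{sec:reg} proves Theorem \ref{spectral}. Section \ref{sec:tools} develops the random graph tools, which are applied in Sections \ref{sec:main} and \ref{sec:bin}. Section \ref{sec:end} says what remains open.

\section{From the integer program to dense subgraphs}\label{sec:ip}

A \emph{list} for $N$ is a multiset of integers from $[n]$ which contains $n$ and has sum $N$. Its \emph{cost} is the sum of $a(k)$ over its entries $k$. Entries smaller than $n$ are \emph{proper}. By \cite[Theorem 1.4]{CL}, $\cov(N,H)$ is the least cost of a list.

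We recall the argument for the lower bound. In an $H$-covered graph $G$, choose copies $H_1,H_2,\dots$ of $H$, each containing an uncovered vertex, until all vertices are covered. If $H_i$ has $k_i$ new vertices, then at least $a(k_i)$ of its edges meet them, and no edge is counted twice. Hence, \emph{if $G$ is extremal, every such sequence gives an optimal list and counts every edge of $G$.}

\begin{lemma}\label{unique}
Fix $r$, let $n\ge3$, and suppose that for every $q\ge1$ the optimal list for $qn+r$ is unique. If its only proper entry is always $r$ (or there is none and $r=0$), then $H$ is ideal in class $r$. If its proper entries are always $r$ ones, then $H$ is elementary in class $r$.
\end{lemma}

\begin{proof}
The graphs in the two definitions have the right number of edges, so we need only identify an extremal $G$.

In the first case we may assume $r>0$. Take any sequence, and let $H_i$ be the copy with $r$ new vertices. The other copies are pairwise disjoint, and the later ones avoid $H_i$. If $H_i$ met two earlier copies $H',H''$, a sequence beginning $H',H_i,H''$ would give two proper entries. So $H_i$ meets just one other copy, in $n-r$ vertices. The edge count forces these two copies to share $e(n-r)$ edges.

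In the second case, any copy may start the sequence, so all copies are induced. Likewise, any two copies share either no vertex or at least $n-1$ vertices. Therefore intersection is an equivalence relation on copies. There are $q$ classes, and no edge joins different classes. A family of $n$-sets that pairwise share $n-1$ elements either has a common $(n-1)$-subset or lies within the union of two members. So a class covering $b$ vertices contains $n-1$ vertices that induce $H$ together with any other vertex of the class. It spans at least $e(H)+(b-n)\delta(H)$ edges, and extremality forces equality.
\end{proof}

We call $H$ \emph{superadditive} if $e(k+l)\ge e(k)+e(l)$ for all $k,l\ge1$ with $k+l\le n$, and \emph{strictly superadditive} if all these inequalities are strict. To \emph{merge} proper entries $k,k'$ is to replace them by $k+k'$ if $k+k'\le n$, and by $n$ and $k+k'-n$ otherwise. In the latter case the cost decreases by
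\begin{equation}\label{merge}
e(2n-k-k')-e(n-k)-e(n-k').
\end{equation}

\begin{lemma}\label{criterion}
(i) If $H$ is regular and superadditive, then $\cov(qn+r,H)=q\,e(H)+a(r)$. If it is regular and strictly superadditive, then it is ideal.

(ii) If $H$ is connected and $e(k+l)\le e(k)+e(l)$ for some $k,l\ge1$ with $k+l\le n$, then $H$ is not ideal in class $n-k-l$.
\end{lemma}

\begin{proof}
(i) For $d$-regular $H$ we have $a(k)=dk-e(k)$. Together with \eqref{merge}, this shows that merging never raises the cost, and always lowers it in the strict case. Apply Lemma \ref{unique}.

(ii) Glue two further copies to a copy of $H$, one along a densest $k$-set and one along a densest $l$-set. The result is connected and $H$-covered, and has $3n-k-l$ vertices and at most $3e(H)-e(k+l)$ edges. The graphs of this order in Definition 1 have exactly that many edges and are disconnected.
\end{proof}

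\section{Regular graphs}\label{sec:reg}
\subsection{Proof of Theorem \ref{spectral}}

Let $\partial(k)=dk-2e(k)=\partial(n-k)$ be the least number of edges leaving a $k$-set. Since $a(k)=(dk+\partial(k))/2$, we may compare lists by the sum of $\partial$ over their entries. Strict superadditivity means that $\partial(k+l)<\partial(k)+\partial(l)$, which is clear when $k+l=n$. We have $0\le\mu<d$, and
\begin{equation}\label{cuts}
\max\Big\{(d-\mu)\frac{k(n-k)}n,\ k(d+1-k)\Big\}\le\partial(k)\le\frac{dk(n-k)}{n-1}.
\end{equation}
The first lower bound is the Alon--Milman inequality \cite{AM}, and the upper bound is the average over all $k$-sets.

Let $k\le l$ and $k+l<n$. Put $n'=n-l$ and $w=(n'-k)/(n'-1)\in(0,1]$. As in \cite[Lemma 3.3]{CL}, add $k$ random vertices to an optimal $l$-set. The expected number of edges leaving the union is $\partial(l)(1-k/n')+(dn'-\partial(l))kw/n'$, so
\begin{equation}\label{average}
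\partial(k+l)-\partial(l)\le k\big(dw-(1+w)\partial(l)/n'\big).
\end{equation}
Now $\partial(l)/n'\ge(d-\mu)l/n$ and $\partial(k)/k\ge(d-\mu)(w-1/n)$. Thus the right side of \eqref{average} is less than $\partial(k)$ if $\mu wn<(d-\mu)((1+w)l-1)$. In particular,
\begin{equation}\label{lzero}
\partial(k+l)<\partial(k)+\partial(l)\qquad\text{if}\quad l\ge l_0:=1+\frac{\mu n}{2(d-\mu)}.
\end{equation}

For (i), we may assume $d<\frac{n-1}2$ by \cite[Theorem 1.2]{CL}. It remains to treat $l<l_0\le1+3\mu/2$. Put $D=d+1$, so that $0<D-l\le n'/2$. By \eqref{average} and the second lower bound in \eqref{cuts}, it suffices that
\[
(k-1)\Big(1-\frac d{n'-1}\Big)<\frac{(1+w)l(D-l)}{n'} .
\]
This follows from $n'-d\le(1+w)(D-l)$. As $w\ge1-l/n'$, we have $(1+w)(D-l)\ge2(D-l)-l/2$. So it is enough that $3d\ge n+3l/2-2$, which holds because $3d\ge n+3\mu$.

For (ii), the hypothesis gives $\mu<d/3$ and $l_0\le n/4$. Suppose that an optimal list has at least two proper entries. No merge lowers its cost. By \eqref{lzero} and the symmetry of $\partial$, either all proper entries $k_i$ are less than $l_0$, or all the numbers $n-k_i$ are. These small numbers have sum at least $r'$, where $r'=r$ or $r'=n-r$ respectively. By \eqref{cuts},
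\[
\sum\partial(k_i)>(d-\mu)\Big(1-\frac{l_0}n\Big)r'\ge\Big(d-\frac dn-\frac{3\mu}2\Big)r'\ge d\Big(1-\frac{r'-1}n\Big)r'\ge\partial(r),
\]
contradicting optimality. Lemma \ref{unique} completes the proof of (ii).

\subsection{Construction showing that $1/3$ is tight}

Fix $0<p<1/3$ and let $k=\lfloor n^{1/3}\rfloor$. Take a $d$-regular graph with $d\sim pn$ and $\mu=o(n)$ in which every set of at least $k$ vertices has density $p+o(1)$. A typical $G_{n,d}$ will do, by Theorem \ref{sandwich} below. Fix a $k$-set $S$. For each non-edge $uv$ in $S$, choose non-adjacent $x,y\notin S$ such that $ux,vy$ are edges, and replace $ux,vy$ by $uv,xy$. All the vertices $x,y$ can be taken distinct.

The new graph is $d$-regular, and its eigenvalues have moved by at most $2k$. So it is connected and $d-\mu\sim pn$. The set $S$ is a clique, while
\[
e(2k)\le\Big(2p+\frac{1-p}2+o(1)\Big)k^2<k(k-1)=2e(k).
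\]
By Lemma \ref{criterion}, the graph is not ideal. \qed

\section{Random graph tools}\label{sec:tools}

The following was conjectured by Kim and Vu. It was proved for $d\gg\log^4n$ by Gao, Isaev and McKay \cite{GIM}, and in full by Behague, Il'kovi\v c and Montgomery \cite{BIM}.

\begin{theorem}\label{sandwich}
If $d/\log n\to\infty$ and $p=d/n$, then there are $p_\pm=(1+o(1))p$ and a coupling in which w.h.p.\ $G_{n,p_-}\subseteq G_{n,d}\subseteq G_{n,p_+}$.
\end{theorem}

In this section and the next, $H$ is any random graph with such a coupling, where $np/L\to\infty$ and $p$ is bounded away from $1$. This includes $G_{n,p}$ itself. Upper bounds on $e(k)$ are proved in $G_{n,p_+}$, and subgraphs are found in $G_{n,p_-}$. Put
\[
\Phi(k,m)=\log\left[\binom nk\binom{\binom k2}mp^m\right].
\]
Then $\PP[e(k)\ge m]\le\ee^{\Phi(k,m)+o(m)}$ in $G_{n,p_+}$. Also, since $\sum_kk^2L^{-k}=o(1)$, the same first moment bound shows that w.h.p.
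\begin{equation}\label{first}
\frac{\ee n}k\Big(\frac{\ee kp_+}{2y}\Big)^y\ge\frac1L\qquad\text{whenever $y=m/k$ with $1\le m\le e(k)$.}
\end{equation}

\begin{lemma}\label{large}
Let $\ell=C_1L/p$, where $C_1$ is a large absolute constant. W.h.p.\ $e(k)\le0.6pk\max(k,\ell)$ for all $k$, and for every $A\subsetneq V(H)$ some vertex outside $A$ has at least $0.9p|A|$ neighbors in $A$. Consequently $e(k+l)>e(k)+e(l)$ whenever $k\le l$, $l\ge\ell$ and $k+l\le n$.
\end{lemma}

\begin{proof}
A given $k$-set violates the first bound with probability $\ee^{-\Omega(pk\ell)}$, by Chernoff's inequality. A given $k$-set sends fewer than $0.9pk(n-k)$ edges to its complement with probability $\ee^{-\Omega(pk(n-k))}$. Take union bounds. For the last assertion, enlarge a densest $l$-set one vertex at a time.
\end{proof}

\begin{lemma}\label{single}
There is an absolute constant $c_0>0$ such that, if $p=n^{-o(1)}$, then w.h.p.\ $e(k+l)>e(k)+e(l)$ whenever $k\le l$, $lp\ge\ee^{-c_0\sqrt L}$ and $k+l\le n$.
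\end{lemma}

\begin{proof}
We show that for each such $l$, every $l$-set has an outside vertex with more than $\max_{k\le l}e(k)/k$ neighbors in it. We can then add one vertex at a time. By Lemma \ref{large}, assume $l\le\ell=n^{o(1)}$.

Let $J$ be the largest integer with $\PP[\Bin(l,p_-)\ge J]\ge4lL/n$. With probability at least $1-n^{-2l}$, every $l$-set has an outside vertex with at least $J$ neighbors in it. It remains to show that $e(k)<Jk$ for $k\le l$. This is trivial for $k\le2J$, so assume $2J<k\le l$. Write
\[
I(N,x,p)=x\log\frac x{Np}+(N-x)\log\frac{N-x}{N(1-p)} .
\]
We have $lp_-<J+1=O(L)$. Stirling's formula gives $\PP[\Bin(l,p_-)=x]\ge\ee^{-I(l,x,p_-)}/\sqrt{8x}$ for $x=J+1$, so
\[
(J+1)\log\frac{J+1}{lp_-}\ge I(l,J+1,p_-)\ge\log\frac nl-O(\log L)=(1-o(1))L.
\]
It follows that $J\ge\sqrt L/(2c_0)$, and that $J-lp_+\ge c'J$ for an absolute constant $c'>0$ independent of $c_0$.

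We now vary the three arguments of $I$. Lowering $x$ from $J+1$ to $J$ costs at most $\log(3(J+1)/(lp_-))\le2c_0\sqrt L\le4c_0^2J$. Replacing $p_-$ by $p_+$ costs $o(J)$. Finally, for $J<N\le l$,
\[
-N\frac{\partial I}{\partial N}(N,J,p_+)=N\log\frac{1-p_+}{1-J/N}\ge J-Np_+\ge c'J .
\]
Therefore, if $c_0$ is small,
\[
I(k/2,J,p_+)\ge\log\frac nl-4c_0^2J-o(J)+c'J\log\frac{2l}k\ge\log\frac{\ee n}k+\frac{c'J}2 .
\]
By Chernoff's inequality, $\PP[e(k)\ge Jk]\le\binom nk\ee^{-kI(k/2,J,p_+)}\le\ee^{-c'J^2}\le n^{-3}$. Sum over $k$ and $l$.
\end{proof}

Lemma \ref{single} gives strict superadditivity when $\lambda\le c_0\sqrt L$. For the rest of this section we assume
\begin{equation}\label{range}
\lambda\ge c_0\sqrt L\qquad\text{and}\qquad\rho\ge C_0\log L,
\end{equation}
where $C_0$ is a large absolute constant. In particular, $p=n^{-o(1)}$.

A single vertex adds an integer number of edges, and this is now too coarse. Instead we attach a path whose vertices add a prescribed fractional number of edges on average. This is an extension statement in the sense of Spencer \cite{Sp}, with a growing number of roots.

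\begin{lemma}\label{paths}
W.h.p.\ the following holds for all positive integers $l,s,m$ such that $lp_-\le1$, $s\le2L^2$, and $x=m/s$ satisfies $2\le x\le\min(L,l/10)$ and
\begin{equation}\label{pathcond}
\frac nl\Big(\frac{2.4\,lp_-}x\Big)^x\ge L^8 .
\end{equation}
For every $l$-set $A$ there is a disjoint $s$-set $B$ with $e(A\cup B)\ge e(A)+m$.
\end{lemma}

\begin{proof}
Fix $A,s,m$, and take disjoint sets $V_1,\dots,V_s$ outside $A$, each of size at least $n/(3L^2)$. Put
\[
t_i=\lfloor ix\rfloor-\lfloor(i-1)x\rfloor,\qquad u_i=lL^2(lp_-)^{\lfloor ix\rfloor-ix},
\]
so that $lL^2\le u_i\le L^2/p_-$. Let $P_1$ be the set of vertices in $V_1$ with at least $t_1$ neighbors in $A$. For $i\ge2$, let $P_i$ be the set of vertices in $V_i$ with at least $t_i-1$ neighbors in $A$ and a neighbor in $P_{i-1}$.

For $h\le\lceil x\rceil$, a vertex has at least $h$ neighbors in $A$ with probability at least
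\[
\binom lhp_-^h(1-p_-)^l\ge\frac{(0.9\,lp_-)^h}{4\,h!}\ge(lp_-)^h\Big(\frac{2.4}x\Big)^xL^{-3}.
\]
If $|P_{i-1}|\ge u_{i-1}$, it independently has a neighbor in $P_{i-1}$ with probability at least $\frac12\min(1,p_-u_{i-1})\ge p_-u_{i-1}/(2L^2)$. Given the earlier steps, $|P_i|$ is then binomial with mean at least
\[
\frac{u_{i-1}(lp_-)^{t_i-x}}{6L^7}\cdot\frac nl\Big(\frac{2.4\,lp_-}x\Big)^x\ge2u_i .
\]
Similarly, $|P_1|$ has mean at least $2u_1$. So $|P_i|\ge u_i$ for all $i$, except with probability $s\ee^{-lL^2/4}$. This permits a union bound over $A,s,m$. Tracing back from $P_s$ gives a path that adds at least $\sum t_i=m$ edges.
\end{proof}

\begin{corollary}\label{extend}
W.h.p.\ $e(k+l)\ge e(k)+e(l)$ whenever $k\le l$, $l\ge30\rho$ and $k+l\le n$. The inequality is strict unless
\begin{equation}\label{exception}
e(k)>\rho k/2\qquad\text{and}\qquad e(k)\log(1.7\,l/k)<2\lambda .
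\end{equation}
\end{corollary}

\begin{proof}
By Lemma \ref{single}, assume $lp<\ee^{-c_0\sqrt L}$. We enlarge a densest $l$-set by Lemma \ref{paths}, applied at sizes $l'\in[l,2l]$. Let $y=e(k)/k$. If $y\le\rho/2$, use $k$ steps with $s=1$ and $m=\lceil0.6\rho\rceil$. The left side of \eqref{pathcond} is at least $(n/l')p^m\ge n^{0.4-o(1)}$, and we get strict inequality.

Let $y>\rho/2$. By \eqref{first}, either $k\le p^{-1/2}$ and $y\le2.1\rho$, or $k>p^{-1/2}$ and $y\le L/2$. In both cases $y+1\le\min(L,l/10)$. For $x=y+\delta$ with $0\le\delta\le1$, another use of \eqref{first} gives
\[
\frac n{l'}\Big(\frac{2.4\,l'p_-}x\Big)^x\ge\frac{p^\delta}{\ee}\cdot\frac n{l'}\Big(\frac{2.4\,l'p_-}y\Big)^y\ge\frac{p^\delta}{\ee^2L}\Big(\frac{1.7\,l}k\Big)^{y-1}\ge L^8p^\delta\Big(\frac{1.7\,l}k\Big)^{y/2}.
\]
Thus \eqref{pathcond} holds if $2\delta\lambda\le y\log(1.7\,l/k)$. For $k\le2L^2$, take $s=k$. We may always take $m=e(k)$, and we may take $m=e(k)+1$ unless \eqref{exception} holds. For $k>2L^2$, split $k$ into summands $s\in[L^2/2,2L^2]$ and use $m=\lfloor sy\rfloor+1$ for each. Here $\delta\lambda\le1$, and the inequality is strict.
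\end{proof}

For small sets, the first moment is accurate. We restrict the count to evenly distributed subgraphs, a device used for constant $p$ by Balister, Bollob\'as, Sahasrabudhe and Veremyev \cite{BBSV}.

\begin{lemma}\label{small}
Fix $\eps>0$. W.h.p.\ the following holds for all $k\le L$ and $m\le\binom k2$ with $0.9\rho\le m/k\le1.1\rho$. If $\Phi(k,m)\le-\eps m$ then $e(k)<m$, and if $\Phi(k,m)\ge\eps m$ then $e(k)\ge m$.
\end{lemma}

\begin{proof}
There are at most $L^3$ pairs $(k,m)$, and each has $m\ge\rho^2\gg\log L$. The first assertion follows by a union bound.

For the second, let $x=m/k$. Let $\mathcal F$ be the family of $m$-edge graphs on $k$-subsets of $[n]$ in which every set of $s\le k/2$ vertices spans at most $0.6xs$ edges and meets at least $1.4xs$ edges. In a uniformly random $m$-edge graph on $k$ vertices, the corresponding expectations are at most $0.5xs$ and at least $1.5xs$. Hypergeometric tail bounds give a failure probability of at most $\sum_{s\ge1}2k^s\ee^{-\Omega(xs)}=o(1)$, as $C_0$ is large. So the number $X$ of members of $\mathcal F$ in $G_{n,p_-}$ has mean $\nu\ge\ee^{\eps m/2}$.

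Pairs $F,F'\in\mathcal F$ with between $2$ and $k/2$ common vertices contribute at most
\[
\nu^2\sum_{s\ge2}\big(k^2n^{-1}p_-^{-0.6x}\big)^s\le\nu^2n^{-1/2}
\]
to the variance. In the remaining dependent pairs, $F'$ has $t<k/2$ vertices outside $F$, and hence $i\ge1.4xt$ edges outside $F$. Given $F,t,i$, there are at most $(kn)^tk^{4i}$ choices for $F'$. Since $k^4p_-=p^{1-o(1)}$, these pairs contribute at most
\[
\nu\sum_{t\ge0}(kn)^t\sum_{i\ge1.4xt}(k^4p_-)^i\le3\nu .
\]
By Chebyshev's inequality, $\PP[X=0]\le3/\nu+n^{-1/2}=o(L^{-3})$.
\end{proof}

\section{Proofs of Theorems \ref{threshold} and \ref{windows}}\label{sec:main}

We will prove the following statement about the sandwiched graph $H$.

\begin{proposition}\label{profile}
(i) If $p$ is good, then w.h.p.\ $H$ is strictly superadditive.

(ii) If $p$ is bad, then w.h.p.\ $e(k+l)\le e(k)+e(l)$ for some $k,l\ge1$ with $k+l\le L^2$.

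(iii) If $\rho\ge C_0\log L$, then w.h.p.\ $H$ is superadditive.
\end{proposition}

Part (ii) will be proved for $G_{n,d}$ with all $d\ge3$. In the bad range, $G_{n,d}$ is w.h.p.\ connected \cite{CFR}, and $d\ge\frac{n-1}2$ is covered by \cite[Theorem 1.2]{CL}. So Lemma \ref{criterion} turns Proposition \ref{profile} into Theorems \ref{threshold} and \ref{windows}, and into the regular case of Corollary \ref{value}.

\subsection{The threshold}

\begin{lemma}\label{kappa}
We have $g(x+y)-g(x)-g(y)\ge\kappa>0$ for $x,y\ge2$, with equality at some $x=y=x_*>2$.
\end{lemma}

\begin{proof}
The function $g(x)/x-\log x$ is increasing for $x\ge2$. So the left side is at least $x\log\frac{x+y}x+y\log\frac{x+y}y$, and it attains a positive minimum. Since $g'(x)\to\infty$ as $x\downarrow2$, the minimum is interior, and there $g'(x)=g'(y)=g'(x+y)$. But $g''(x)=\log(1+\frac2{x-2})-\frac1{x-2}$ has only one zero, so $g'$ takes each value at most twice. Hence $x=y$. (Numerically, $x_*\approx2.248$.)
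\end{proof}

By Lemma \ref{single} we may assume \eqref{range}. Put
\[
\theta=\rho^2/\lambda=L^2/\lambda^3\le\rho/c_0^2,\qquad f(k)=k\rho+\theta g(k/\rho).
\]
Fix a large $K$ and a small $\eps>0$. For $\lfloor2\rho\rfloor\le k\le K\rho$ and $m=k\rho+O(\rho)$ with $m\le\binom k2$, Stirling's formula gives
\[
\log\binom nk=kL+o(\rho^2),\qquad\log\binom{\binom k2}m=\rho^2g(k/\rho)+o(\rho^2).
\]
Thus $\Phi(k,m)=\lambda(f(k)-m)+o(\rho^2)$. By Lemma \ref{small}, w.h.p.
\begin{equation}\label{sharp}
\min\Big\{\binom k2,\lfloor f(k)-\eps\theta\rfloor\Big\}\le e(k)\le f(k)+\eps\theta\qquad\text{for all }k\le K\rho .
\end{equation}
To include the smaller $k$, note that $\binom k2\le k\rho-\rho$ for $1\le k\le2\rho$. So the case $k=\lfloor2\rho\rfloor$ provides a clique of that order.

Let $k\le l\le K\rho/2$. If $e(k+l)=\binom{k+l}2$, then clearly $e(k+l)>e(k)+e(l)$. Otherwise $e(k+l)\ge\lfloor f(k+l)-\eps\theta\rfloor$. If $k\le2\rho$, then $e(k)\le k\rho-\rho$ and $f(k+l)\ge f(l)+k\rho$, so
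\[
e(k+l)-e(k)-e(l)\ge\rho-2\eps\theta-1>0.
\]
If $k>2\rho$, then Lemma \ref{kappa} gives
\begin{equation}\label{gain}
e(k+l)-e(k)-e(l)\ge\lfloor(\kappa-3\eps)\theta\rfloor\ge0 .
\end{equation}
Together with Corollary \ref{extend}, this proves Proposition \ref{profile}(iii).

Now suppose $\lambda\le cL^{2/3}$ with $c<c_*$, so that $\kappa\theta\ge\kappa c^{-3}>1$. Condition \eqref{exception} implies $k>\rho$, hence $l=O(k)$, and also $k=O(\lambda/\rho)=O(\rho)$. So for large $K$, Corollary \ref{extend} gives strict inequality when $l>K\rho/2$. For the other pairs, the bound in \eqref{gain} is at least $1$. This settles the case of Theorem \ref{threshold}(i).

In the case of Theorem \ref{threshold}(ii), choose $\delta>0$ with $\kappa c^{-3}+6\delta<1$, and take $\eps$ with $\eps\theta<\delta$. For $k=x_*\rho+O(1)$ we have $f(k)=k\rho+\theta g(x_*)+o(1)<\binom k2$. Since $\rho$ converges modulo $1$ to an irrational number, some such $k$ has the fractional part of $f(k)$ in $[\delta,2\delta]$. Then \eqref{sharp} gives $e(k)\ge f(k)-2\delta$, and
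\[
e(2k)\le2f(k)+\kappa\theta+\delta+o(1)<2e(k)+1 .
\]
Thus $e(2k)\le2e(k)$, as required.

\subsection{Inside the windows}\label{inside}

From now on $\lambda/L^{2/3}\to\infty$, that is, $\rho^2=o(\lambda)$. With $j$ as in Theorem \ref{windows}, define $k_0$ and $t$ by
\[
\frac{\ee n}{k_0}\Big(\frac{\ee k_0p}{2j}\Big)^j=1,\qquad t=\frac{(j-1)k_0}\lambda .
\]
Then $k_0=(L/j^2)(p_j/p)^{j/(j-1)}$. So, whenever $\rho\sim j$,
\begin{equation}\label{tp}
t\sim\frac{j-1}j\Big(\frac{p_j}p\Big)^{j/(j-1)} .
\end{equation}
For bounded $i$ and $2j+1\le k\le L^2$ with $jk+i\le\binom k2$, the usual estimates for binomial coefficients give
\begin{equation}\label{phi}
\Phi(k,jk+i)=(j-1)k\log(k/k_0)-i\lambda-R+O(\log L),
\end{equation}
where $0\le R=O(jk)$, and $R=o(jk)$ if $k/j\to\infty$.

Assume the hypotheses of Theorem \ref{windows}(ii). Then $t\to1/\tau$ and $k_0/j\to\infty$. Write $w(k)=e(k)-jk$, and fix a large $K$ and a small $\eps>0$. By \eqref{phi} and Lemma \ref{small}, w.h.p.
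\begin{equation}\label{wsharp}
\lfloor tz\log z-\eps\rfloor\le w(k)\le tz\log z+\eps\qquad\text{whenever }z=k/k_0\in[\eps,K].
\end{equation}
If $\tau>\log4$, take $k=\lceil(1+\eta)k_0\rceil$, where $\eta$ is a small constant and $\eps$ is smaller still. Then $w(k)\ge0$ and $w(2k)<1$, so $e(2k)\le2e(k)$. The case $\tau<1/\ee$ is treated in the next subsection.

Let $1/\ee<\tau<\log4$. We claim that w.h.p.
\[
w(k)\ge-1\quad\text{for }2j+1\le k\le Kk_0,\qquad w(k)\le-1\quad\text{for }k<0.9k_0 .
\]
The second bound follows from \eqref{first} with $y=j$. For $k\ge\eps k_0$, the first follows from \eqref{wsharp}, because $tz\log z\ge-t/\ee$ and $1/\tau<\ee$. For smaller $k$, \eqref{phi} gives $\Phi(k,jk-1)\ge\lambda/2$, and Lemma \ref{small} applies. In particular, $H$ contains $K_{2j}$.

We now check strict superadditivity for $k\le l$. By Lemma \ref{single}, assume $lp<\ee^{-c_0\sqrt L}$.

\medskip\noindent\emph{\textbf{Case 1: $\boldsymbol{l<0.9k_0}$.}} Either $k+l\le2j$, and we are inside a clique, or $w(k+l)\ge-1>w(k)+w(l)$.

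\medskip\noindent\emph{\textbf{Case 2: $\boldsymbol{l\ge0.9k_0}$ and $\boldsymbol{w(k)<0}$.}} At each size $l'\in[l,2l]$, the left side of \eqref{pathcond} with $x=j$ is at least $\ee^{-1}1.7^j(l'/k_0)^{j-1}\ge L^8$. Using Lemma \ref{paths} with $s=1$ a total of $k$ times, we add at least $jk>e(k)$ edges to a densest $l$-set.

\medskip\noindent\emph{\textbf{Case 3: $\boldsymbol{w(k)\ge0}$.}} Here $k\ge0.9k_0$ and $e(k)\ge jk=\Omega(\lambda)$. So \eqref{exception} implies $l=O(k_0)$, and by Corollary \ref{extend} we may assume $l\le Kk_0/2$. Put $z=k/k_0\le z'=l/k_0$. By \eqref{wsharp}, $z\ge1-O(\eps)$. Moreover,
\[
(z+z')\log(z+z')-z\log z-z'\log z'\ge z\log4 .
\]
So \eqref{wsharp} gives $w(k+l)-w(k)-w(l)\ge\lfloor t\log4-O(\eps)\rfloor\ge1$.

\medskip
This completes the proof of Proposition \ref{profile}(i).

\subsection{Outside the windows}

First let $p\le n^{-7/8}$. If $np\to\infty$, then w.h.p.\ there is a triangle but no six vertices span seven edges; for $G_{n,d}$ see \cite{KSV}. Thus $e(6)\le2e(3)$. Suppose instead that $d\ge3$ is fixed. With probability tending to $1$ as $h\to\infty$, the graph $G_{n,d}$ has a cycle of some length $k\le h$. For fixed $h$, w.h.p.\ no subgraph on at most $2h$ vertices has more edges than vertices (see \cite{W} for both facts). So again $e(2k)\le2e(k)$. Passing to subsequences covers all $3\le d\le n^{1/8}$.

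Now let $\rho\ge8/7$. Suppose that, along a subsequence and with probability bounded away from zero, $e(k+l)>e(k)+e(l)$ for all $k+l\le L^2$. On this event,
\begin{equation}\label{iterate}
e(Tk)+1\ge T(e(k)+1)\qquad\text{whenever }Tk\le L^2 .
\end{equation}
We show that $\rho=j+o(1/\rho)$ and $10^{-5}\le t\le\ee+o(1)$. By \eqref{tp}, this proves the remaining cases of Proposition \ref{profile}(ii).

\medskip\noindent\textbf{Step 1: $\boldsymbol\rho$ is nearly an integer.} For each fixed $K$, w.h.p.
\begin{equation}\label{linear}
\lfloor k\rho-0.1\rfloor\le e(k)\le k\rho+0.1\qquad\text{for }3\rho\le k\le20K\rho .
\end{equation}
Indeed, $\Phi(k,m)\le\lambda(k\rho-m)+k^2$ and $k^2=o(\lambda)$, which gives the upper bound.

For the lower bound, let $m=\lfloor k\rho-0.1\rfloor$. As $k-1\le m\le\binom k2$, a theorem of Ruci\'nski and Vince \cite{RV} provides a graph with $k$ vertices and $m$ edges in which any $s$ vertices span at most $sm/k$ edges. By Chebyshev's inequality, $G_{n,p_-}$ has no copy of it with probability at most
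\[
\sum_{s\ge2}\big(k^2n^{-1}p_-^{-m/k}\big)^s\le\sum_{s\ge2}\big(k^22^\rho\ee^{-0.1\lambda/k}\big)^s=\ee^{-\Omega(L^{1/3})} .
\]
A union bound over $k$ proves \eqref{linear}.

Combine \eqref{linear} with \eqref{iterate} for $T=20$. For every integer $k\in[3\rho,K\rho]$, the number $k\rho$ is within $0.1$ of the integer $e(k)+1$. Taking two consecutive $k$ shows that $\rho$ is within $0.2$ of an integer. That integer is at least $2$, or else $\rho\in[8/7,1.2]$; in either case call it $j'$. The numbers $k(\rho-j')$ move in steps of at most $0.2$, so they all stay within $0.1$ of the same integer. Hence $|\rho-j'|\,((K-3)\rho-2)\le0.2$. As $K$ is arbitrary, $\rho=j'+o(1/\rho)$. Since $\rho\ge8/7$, we get $j'=j$.

\medskip\noindent\textbf{Step 2: $\boldsymbol t$ is not large.} For $s=\lceil3\rho\rceil$, \eqref{linear} gives $e(s)\ge js-1$. By \eqref{iterate}, $e(k)\ge jk-1$ for all multiples $k\le L^2$ of $s$. Choose such a multiple with $k\sim\lambda/(j-1)$. If $t\ge\ee+\eps$, then \eqref{phi} gives $\Phi(k,jk-1)\le-\Omega(\lambda)$. So w.h.p.\ $e(k)<jk-1$, a contradiction.

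\medskip\noindent\textbf{Step 3: $\boldsymbol t$ is not small.} Suppose $t<10^{-5}$. Let $\omega$ be an integer tending to infinity sufficiently slowly, and put
\[
b=\max\{\omega,\lceil2000k_0/(2j+1)\rceil\},\qquad k=(2j+1)b .
\]
If $b=\omega$, then $k=o(\lambda)$, and Step 1 gives $e(2k)\le2jk$ w.h.p. Otherwise $k\le4000k_0\le\lambda/2$, and \eqref{phi} gives
\[
\Phi(2k,2jk+1)\le(8000\,t\log8000-1+o(1))\lambda\le-\lambda/4,
\]
with the same conclusion. We obtain a contradiction by showing that w.h.p.\ $e(k)\ge jk$.

Choose $2j+1$ disjoint $b$-subsets of $[n]$ at random, and join each pair by a uniformly random perfect matching. The result is $2j$-regular. It is connected with probability at least $1/b$, since the matchings among the first three sets form a single cycle with that probability. Let $F,F'$ be independent samples conditioned to be connected.

A fixed graph $J$ with $s$ non-isolated vertices and $i$ edges lies in $F'$ with probability at most $b(k/n)^s(\ee/b)^i$. Any $s$ vertices span at most $js$ edges of $F$, and at most $js-1$ if $0<s<k$. Put $Q=\ee/(bp_-)=\ee^{(1-o(1))\lambda}$ and $z=(k/n)(2Q)^j$. By the definition of $k_0$,
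\[
z\le\frac kn\Big(\frac{14j}{kp}\Big)^j=\ee(7\ee)^j\Big(\frac{k_0}k\Big)^{j-1}\le\frac12 .
\]
Summing over the non-empty edge sets $J\subseteq E(F)$, we find
\[
\mathbb E\,p_-^{-|E(F)\cap E(F')|}\le1+b\big(z^k+(1+z)^k/Q\big)=1+o(1).
\]
The left side is $\mathbb EX^2/(\mathbb EX)^2$ for $X=\PP[F\subseteq G_{n,p_-}\mid G_{n,p_-}]$. So w.h.p.\ $X>0$, and $e(k)\ge jk$. \qed

\section{Proof of Theorem \ref{binomial}}\label{sec:bin}

We follow the plan of \cite[Section 5]{CL}, with estimates that are uniform in $p$. Let $H=G_{n,p}$ have degrees $d_1\le\dots\le d_n$, and put
\[
\sigma=\sqrt{np(1-p)},\qquad\Gamma=\sigma\sqrt L,\qquad Z=\Gamma/p .
\]
Then $\ell=o(Z)$ and $Z=o(n)$. We use standard facts about the degree sequence when $\sigma^2/L\to\infty$ (see \cite[Chapter 3]{B}). W.h.p.\ $d_n\le np+2\Gamma$ and
\begin{equation}\label{degrees}
d_i=np-\sigma\sqrt{2\log(n/i)}+o(\Gamma)\qquad\text{uniformly for }i\le n/2.
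\end{equation}
Also, for any $\omega\to\infty$, w.h.p.\ $d_2-d_1\ge\sigma/(\omega\sqrt L)$. By Chernoff's inequality, w.h.p.\ every set $A$ of at least $Z/100$ vertices has $e(A)\sim p|A|^2/2$.

\begin{lemma}\label{ratio}
W.h.p.\ the least $k\ge2$ with $a(k)\le kd_1$ is asymptotic to $\gamma_0=2\sigma(\sqrt{2L}-\sqrt{\log(np)})/p$, and $a(k)/k$ is strictly decreasing for $k\ge Z/100$.
\end{lemma}

\begin{proof}
We have $a(k)-kd_1\ge\sum_{i\le k}(d_i-d_1)-e(k)$, and we first check that this is positive for $2\le k\le Z/100$.

Let $k\le n^{0.1}$. If $np\ge\sqrt n$, then $d_2-d_1>k$. Otherwise $d_2-d_1\ge6$, and $e(k)<3k$ by \eqref{first}. Either suffices. For $n^{0.1}\le k\le Z/100$, the sum is at least $k\Gamma/30$ by \eqref{degrees}, while $e(k)\le k\Gamma/100$ by Lemma \ref{large}.

For $Z/100\le k\le20Z$ we have $2\log(n/k)=\log(np)+o(L)$. So $d_{2k}$ and the average of $d_1,\dots,d_k$ both equal $np-\sigma\sqrt{\log(np)}+o(\Gamma)$. Hence
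\begin{equation}\label{ak}
a(k)/k=np-\sigma\sqrt{\log(np)}-pk/2+o(\Gamma).
\end{equation}
Since $0.8Z\le\gamma_0\le3Z$, comparison with \eqref{degrees} for $i=1$ proves the first assertion.

For the second, we need $a(k+1)-a(k)<a(k)/k$. Let $A$ attain $a(k)$. If $k\le20Z$, consider the $k$ vertices of least degree outside $A$. They send $(1+o(1))pk^2$ edges to $A$. Adding a suitable one to $A$ shows that $a(k+1)-a(k)\le d_{2k}-(1-o(1))pk$, which suffices by \eqref{ak}. If $k>20Z$, Lemma \ref{large} gives
\[
a(k+1)-a(k)\le d_n-0.9pk<d_1-0.6pk\le a(k)/k. \qedhere
\]
\end{proof}

\begin{proof}[\textbf{Completing the proofs of Theorem \ref{binomial} and Corollary \ref{value}}]
Let $\gamma+1$ be the least $k\ge2$ with $a(k)\le kd_1$. Put $\beta=\gamma+2$ if equality holds there, and $\beta=\gamma+1$ otherwise. By Lemma \ref{ratio}, $a(s)/s<a(k)/k$ whenever $s\ge\beta$ and $k<s$.

Consider an optimal list for $qn+r$. No entry lies in $[2,\gamma]$, since it could be split into ones at lower cost. No collection of two or more proper entries has its sum in $[\beta,n]$, since it could be combined at lower cost. So the proper entries have one of three forms:
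\begin{enumerate}
\item[(A)] $r$ ones, where $r<\beta$;
\item[(B)] a single entry $r>\gamma$;
\item[(C)] at least two entries $n-o_i$, any two of which have sum greater than $n$.
\end{enumerate}

We claim that (C) is impossible when $r\le n-2\ell$. By \eqref{merge} and Lemma \ref{large}, every $o_i$ is less than $\ell$. Their sum is at least $n-r\ge2\ell$, so some $h$ of them have a sum $s\in[2\ell,3\ell]$. For these, averaging over $s$-sets and Lemma \ref{large} give
\[
e(s)\ge0.4ps^2>0.6p\ell s\ge\sum e(o_i).
\]
Replacing the $h$ entries by $n-s$ and $h-1$ copies of $n$ lowers the cost, proving the claim. Lemma \ref{unique} now gives the first part of the theorem, with $C'=2C_1$.

If $p$ is good, then \eqref{merge} and Proposition \ref{profile}(i) exclude (C) for every $r$. If $p$ is bad, then $H$ is w.h.p.\ connected, so Proposition \ref{profile}(ii) and Lemma \ref{criterion}(ii) give a class $r\ge n-L^2$ in which $H$ is not ideal. By the first part, this class exceeds $n-C'L/p$.

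Finally, if $H$ is superadditive, entries of form (C) can be merged without raising the cost. So some optimal list has form (A) or (B), and Proposition \ref{profile}(iii) gives Corollary \ref{value}.
\end{proof}

\section{Concluding remarks}\label{sec:end}
\begin{itemize}
\item Our classification is incomplete in the windows with $j<C_0\log\log n$. We show that $G_{n,d}$ can be ideal there only within a constant factor of $d=np_j$, but we do not prove that it ever is. The obstacle is the power of $\log n$ lost at each vertex in Lemma \ref{paths}. The first open case is $d=\Theta(\sqrt{n/\log n})$.
\item For $\lambda\sim cL^{2/3}$ with $c>c_*$, we have not treated sequences along which the fractional part of $\rho$ tends to a rational number. We have also left out the boundary values $c=c_*$ and $\tau\in\{1/\ee,\log4\}$.
\item For fixed $d\ge3$, the graph $G_{n,d}$ is w.h.p.\ not ideal. However, Theorem \ref{spectral}(ii) and Friedman's bound $\mu\le2\sqrt{d-1}+o(1)$ \cite{F} show that w.h.p.\ it fails in at most a $6/\sqrt d$ fraction of the remainder classes. We do not know whether the formula in Corollary \ref{value} holds w.h.p.\ for fixed $d$.
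\end{itemize}

\end{document}
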